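# Rayleigh and Stoneley waves without diagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang constructed microlocal Rayleigh and Stoneley waves in isotropic solids with variable coefficients and a curved boundary or interface, and computed their polarization. We give a short proof that treats both waves at once. The tangential block of the displacement-to-traction operator is elliptic, so the tangential displacement can be eliminated. This leaves one scalar equation for the normal displacement, and Green's formula shows that its symbol is monotone in the speed. We also show that a Stoneley wave is retrograde with respect to the solid with the larger shear modulus.

## 1. Introduction

### Known results

In the elliptic region, elastic boundary and transmission problems reduce to a $3\times3$ pseudodifferential system $\Lambda f=l$ on the boundary. Taylor [T1] explained Rayleigh waves as propagation of singularities for this system, and Yamamoto [Y] treated Stoneley waves; see also [SUV]. Zhang [Z, Theorems 3.1–3.3, 4.1, 4.2] solved the Cauchy problem and the source problem for both waves, allowing time-dependent coefficients, and found the polarization and the particle motion.

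The proofs known to me handle the system in one of two ways.

* They diagonalize $\Lambda$ to all orders. This is the method of [Z], and of the quasimode constructions [CP, S, Ha1].
* They use Dencker's theory of systems of real principal type [D]. In this way Hansen [Ha2] obtains ray series for free surface waves, even in anisotropic solids.

Both need the determinant of the symbol to have a simple zero. For Stoneley waves this is deduced from the monotonicity of the impedance matrix, together with a proof that only one eigenvalue can vanish [BLGM], [CB], [Z, Proposition 4]. For free surfaces, Mielke and Fu [MF] streamlined the corresponding theory of Barnett and Lothe [BL] by means of a matrix Riccati equation.

### What is new

The theorem below is Zhang's, apart from the sign rule in (e), which I have not seen stated, and some small corrections listed in §8. The contribution is the proof.

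One Schur complement replaces the diagonalization. It is valid on the whole elliptic region, and it produces the scalar equation, the polarization, the compatibility condition and the coupling to the source together. Uniqueness and simplicity of the wave speed then become statements about one scalar function, and both follow from the single identity (10).

The proof uses no eigenvalue formulas or separation estimates, no matrix decoupling, no Riccati equation and no transport equation for a system. It also avoids the microlocal P/S splitting in the interior, and it needs no second argument for Stoneley waves.

Several ingredients are classical. Identity (10) is a scalar form of the derivative formula for the impedance [BL, MF]. Lemma 2 is the usual boundary-layer construction (compare [T3, Ch. 7, §12]). Lemma 3 is Weierstrass-type division, a version of which is also used in [S, Z]. All three are proved here.

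### Tools

No result about elasticity is quoted. We use the standard calculus of pseudodifferential operators and wave front sets, and the following textbook facts about a scalar hyperbolic equation [T2, Ch. IV and VIII], [Hö, §23.1]. Part of this material is rederived in [Z]; quoting it is not counted as a simplification.

**(H)** Let $P(t)$ be a smooth family of scalar classical operators of order one on a closed surface $M$, with symbol $p+p_0+\cdots$ and $p$ real. Call the null bicharacteristics of $\tau-p$ *rays*, and put $D_t=-i\partial_t$. Among smooth functions of $t$ with values in $\mathcal D'(M)$, the problem $(D_t-P)h=g$, $h(t_0)=h_0$ has the unique solution
$$h(t)=U(t,t_0)h_0+i\int_{t_0}^tU(t,r)g(r)\,dr .$$
It is smooth if the data are. The wave front relation of the kernel of $U$, in all its variables, consists of pairs of points on the same ray. The singularities of $U(\cdot,t_0)h_0$ lie on the rays issuing from $\operatorname{WF}(h_0)$.

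In a chart, for small $|t-t_0|$ and modulo a smooth kernel,
$$U(t,t_0)h_0=(2\pi)^{-2}\int e^{i\varphi(t,t_0,x,\xi)}(\alpha_0+\alpha_{-1}+\cdots)\,\hat h_0(\xi)\,d\xi,$$
where
$$\varphi_t=p(t,x,\varphi_x),\qquad (\partial_t-p_\xi\cdot\partial_x)\alpha_0=\big(ip_0+\tfrac12\operatorname{tr}(p_{\xi\xi}\varphi_{xx})\big)\alpha_0, \tag{1}$$
with $\varphi=x\cdot\xi$ and $\alpha_0=1$ at $t=t_0$. Applying a pseudodifferential operator in $x$ to such an integral multiplies the leading amplitude by its principal symbol at $\varphi_x$.

## 2. The theorem

Let $M$ be a closed surface in $\mathbb R^3$, or in a Riemannian 3-manifold. It is either the boundary of solid 1 (the *Rayleigh case*) or the interface between solids 1 and 2 (the *Stoneley case*). Let $n$ be the unit normal pointing into solid 1. Put $\Gamma=I\times M$, where $I\ni0$ is an open time interval.

In each solid, $\rho,\lambda,\mu$ are smooth in time and space up to $M$, and $\rho$, $\mu$, $\lambda+\mu$ are positive. The displacement satisfies
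$$Lu:=\rho\,\partial_t^2u-\operatorname{div}\sigma(u)=0,\qquad \sigma(u)=\lambda(\operatorname{div}u)\,\mathrm{Id}+2\mu\operatorname{sym}\nabla u .$$
The traction $N_ju$ is $\sigma(u)$ applied to the outward normal of solid $j$. Put $c_s^2=\mu/\rho$, $c_p^2=(\lambda+2\mu)/\rho$ and $c_*=\min_jc_{s,j}$. The *elliptic region* is
$$\mathcal E=\{(t,x,\tau,\xi)\in T^*\Gamma:\ |\tau|<c_*|\xi|\}.$$
On it we write $s=\tau/|\xi|$ and $\omega=\xi/|\xi|$.

**Conventions.** The sign $\equiv$ means equality modulo $C^\infty$. For an open conic set $O$, let $\Psi^k(O)$ denote the classical operators of order $k$ defined microlocally on $O$. They act, modulo $C^\infty$, on distributions with wave front set in $O$. Identities between them are identities of full symbols on $O$.

A *spatial* operator is a family of classical operators on $M$ depending smoothly on $t$. Since $\xi\ne0$ on $\mathcal E$, spatial operators belong to the calculus on $\mathcal E$ [Hö, Theorem 18.1.35]. For the same reason, distributions with wave front set in $\mathcal E$ are smooth in $t$ with values in $\mathcal D'(M)$.

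**The boundary equation.** For $\operatorname{WF}(f)\subset\mathcal E$, Lemma 2 constructs an evanescent solution of $Lu_j\equiv0$ in solid $j$, with trace $f$ and traction $\Lambda_jf$. Put $\Lambda=\sum_j\Lambda_j$. The boundary condition $N_1u_1\equiv l$ of the Rayleigh case becomes
$$\Lambda f\equiv l. \tag{2}$$
The transmission conditions $u_1-u_2\equiv d$ and $N_1u_1+N_2u_2\equiv q$ also become (2), with $u_2|_\Gamma=f$, $u_1|_\Gamma=f+d$ and $l=q-\Lambda_1d$.

As in [Z], the theorem concerns the microlocal equation (2). For the separate question of comparing parametrices with exact solutions, see [T1] and [ES, Appendix A].

**Notation.** For each solid and $|s|<c_s$, set
$$a=\sqrt{1-s^2/c_s^2},\qquad b=\sqrt{1-s^2/c_p^2},$$
$$\kappa=\frac{\rho s^2}{1-ab}=\frac{\mu(1+ab)}{1+a^2c_s^2/c_p^2},\qquad \gamma=2\mu-\kappa .$$
The second expression shows that $\kappa$ is smooth and positive, also at $s=0$. With sums over the solids present, and $\gamma_2=0$ in the Rayleigh case, define
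$$A=\sum\kappa_jb_j,\qquad B=\sum\kappa_ja_j,\qquad G=\gamma_1-\gamma_2,$$
$$m(s)=B-\frac{G^2}{A},\qquad v_s=n+i\,\frac GA\,\omega. \tag{3}$$

**Theorem.**

**(a) Speed.** *At each $(t,x)$ the even function $m$ has at most one zero $c$ in $[0,c_*)$. It satisfies $c>0$ and $m'(c)<0$, and it is smooth on the open set $\Gamma_0\subset\Gamma$ where it exists. In the Rayleigh case $\Gamma_0=\Gamma$.*

*Over $\Gamma_0$ put $p_\pm=\pm c|\xi|$, $\Sigma_\pm=\{\tau=p_\pm\}$ and $v(t,x,\xi)=v_c=n+i\varepsilon\omega$. There are spatial operators $P_\pm$ (scalar), $V_\pm$ (a column) and $J_\pm$ (a row) over $\Gamma_0$, with principal symbols*
$$p_\pm,\qquad v,\qquad v^*/m'(\pm c),$$
*for which (b)–(d) hold. Here $U_\pm$ is the propagator of $D_t-P_\pm$. If $\Gamma_0\neq\Gamma$, we assume that the rays issuing from the data stay over $\Gamma_0$ for $t\in I$.*

**(b) Cauchy problem.** *Let $f_0$ be a vector distribution on $M$, with normal component $h_0$. The problem*
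$$\Lambda f\equiv0,\qquad f(0)\equiv f_0,\qquad \operatorname{WF}(f)\subset\mathcal E\cap\{\pm\tau>0\}$$
*is solvable if and only if $f_0\equiv V_\pm(0)h_0$. The solution is unique modulo $C^\infty$, and*
$$f(t)\equiv V_\pm(t)\,U_\pm(t,0)\,h_0. \tag{4}$$

**(c) Source problem.** *Let $l$ have compact support in $(0,T)\times M\subset\Gamma$, with $\operatorname{WF}(l)\subset\mathcal E$. Modulo $C^\infty$, equation (2) has exactly one solution with $\operatorname{WF}(f)\subset\mathcal E$ that vanishes for $t<0$. It is*
$$f\equiv Rl+\sum_\pm i\int_0^tV_\pm(t)\,U_\pm(t,t_0)\,J_\pm(t_0)\,l_\pm(t_0)\,dt_0. \tag{5}$$
*Here $l_\pm$ is $l$ microlocalized near $\Sigma_\pm$. The operator $R$ is pseudodifferential of order $-1$, so $Rl$ is smooth for $t\geq T$. The singularities of $f$ lie in $\operatorname{WF}(l)$ and on the forward rays issuing from it.*

**(d) Polarization.** *In a chart and for short times, up to amplitudes of order $-1$, the solution (4) is*
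$$\frac1{(2\pi)^{2}}\int e^{i\varphi(t,0,x,\xi)}\,\alpha_0\,v(t,x,\varphi_x)\,\hat h_0(\xi)\,d\xi, \tag{6}$$
*and each term of the sum in (5) is*
$$\frac i{(2\pi)^{2}}\int_0^t\!\!\iint e^{i(\varphi(t,t_0,x,\xi)-x_0\cdot\xi)}\,\alpha_0\,v(t,x,\varphi_x)\Big[\frac{v^*\,l_\pm}{m'(\pm c)}\Big](t_0,x_0,\xi)\,dx_0\,d\xi\,dt_0. \tag{7}$$
*Here $\varphi$ and $\alpha_0$ solve (1) for $P_\pm$. Longer times are reached by composing propagators.*

**(e) Particle motion.** *We have $0<|\varepsilon|<1$. In the Rayleigh case $\varepsilon>0$, and in the Stoneley case $\operatorname{sgn}\varepsilon=\operatorname{sgn}(\mu_1-\mu_2)$. To leading order in $|\xi|$, the real and imaginary parts of the integrands in (6) and (7) move on ellipses with axis ratio $|\varepsilon|$. The motion is retrograde with respect to the solid, or, if there are two, with respect to the one with the larger $\mu$.*

*Retrograde* with respect to a solid means that the particle moves against the wave when it is displaced farthest out of that solid.

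## 3. Frozen coefficients and the proof of (a)

Consider solid 1, freeze the coefficients at a point of $\Gamma$, and let $y\geq0$ be the depth. For a field $e^{i(t\tau+x\cdot\xi)}w(y)$, the gradient becomes $\nabla_0w=i\xi\otimes w+n\otimes w'$. Let $\sigma_0(w)$ be the corresponding stress. The equation and the traction become
$$L_0w=-\sigma_0(w)'n-i\sigma_0(w)\xi-\rho\tau^2w,\qquad N_0w=-\sigma_0(w)n\big|_{y=0}.$$

Let $\mathcal S$ be the space of $\mathbb C^3$-valued Schwartz functions on $[0,\infty)$. If $w,\tilde w\in\mathcal S$ and $L_0w=0$, integration by parts gives Green's formula
$$\langle N_0w,\tilde w(0)\rangle=\int_0^\infty\langle\sigma_0(w),\nabla_0\tilde w\rangle\,dy-\rho\tau^2\int_0^\infty\langle w,\tilde w\rangle\,dy. \tag{8}$$
The first integral is a Hermitian form in $(w,\tilde w)$ that does not involve $\tau$.

**Lemma 1.** *On $\mathcal E$, the problem $L_0w=g\in\mathcal S$, $w(0)=w_0$ has a unique solution $w\in\mathcal S$. It depends smoothly on the data and the parameters.*

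*Proof.* On exponentials $e^{i\eta y}$, the operator $L_0$ acts by the matrix
$$\ell(\eta)=(\mu\,k\cdot k-\rho\tau^2)\,\mathrm{Id}+(\lambda+\mu)\,k\otimes k,\qquad k=\xi+\eta n,$$
which is positive definite for real $\eta$. Suppose $L_0w=0$ and $w(0)=0$, and extend $w$ by zero to an element of $H^1(\mathbb R)$. Then (8) and Plancherel's theorem give $\int\langle\ell\hat w,\hat w\rangle\,d\eta=0$, so $w=0$.

The real sextic $\det\ell$ has no real root, so it has three roots in each half-plane. Hence the equivalent first-order system has stable and unstable subspaces of dimension three, which are smooth in the parameters. By the uniqueness just proved, $w\mapsto w(0)$ is bijective on the stable subspace. Variation of constants, integrating from $0$ in the stable directions and from $\infty$ in the unstable ones, solves $L_0w=g$ in $\mathcal S$. Adding a stable solution corrects the boundary value. Each step is smooth in the parameters. ∎

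### The symbol

Let $z_j$ be the matrix that sends $w(0)$ to $N_0w$ for decaying solutions of $L_0w=0$ in solid $j$, and put $z=\sum z_j$. These matrices are smooth and homogeneous of degree one in $(\tau,\xi)$, so take $|\xi|=1$.

In solid 1 use components with respect to $(i\omega,n)$. The traction of $w=(X,Y)$ is
$$-\big(\mu(X'+Y),\ (\lambda+2\mu)Y'-\lambda X\big).$$
The gradient solution $(1,-b)e^{-by}$ and the divergence-free solution $(a,-1)e^{-ay}$ therefore give
$$z_1\binom{1}{-b}=\binom{2\mu b}{\rho s^2-2\mu},\qquad z_1\binom{a}{-1}=\binom{2\mu-\rho s^2}{-2\mu a}.$$
For $s\neq0$ the two vectors are independent. Since $\kappa+\gamma=2\mu$ and $\kappa(1-ab)=\rho s^2$, it follows that $z_1=\left(\begin{smallmatrix}\kappa b&-\gamma\\-\gamma&\kappa a\end{smallmatrix}\right)$ on this plane. By continuity this also holds at $s=0$. The third solution, $\omega^\perp e^{-ay}$, has traction $\mu a\,\omega^\perp$.

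For solid 2, replace $n$ by $-n$, which reverses the sign of the off-diagonal entries. Thus, in the orthonormal basis $(\omega^\perp,i\omega,n)$,
$$z=|\xi|\begin{pmatrix}\sum\mu_ja_j&0&0\\0&A&-G\\0&-G&B\end{pmatrix},\qquad\text{and hence}\qquad z\,v_s=|\xi|\,m(s)\,n. \tag{9}$$
The upper left $2\times2$ block, which acts on vectors tangent to $M$, is positive definite on all of $\mathcal E$.

### Proof of (a)

Take $|\xi|=1$. Let $w_s^j$ be the decaying solution in solid $j$ with $\tau=s$ and boundary value $v_s$. Apply (8) to $w_s^j$ and $w_r^j$, and sum over $j$. By (9), the left side is $m(s)\langle n,v_r\rangle=m(s)$. Now exchange $s$ and $r$, conjugate, and subtract. The Hermitian term cancels, leaving
$$m(s)-m(r)=-(s^2-r^2)\sum_j\rho_j\int_0^\infty\langle w_s^j,w_r^j\rangle\,dy.$$
Divide by $s-r$ and let $r\to s$:
$$m'(s)=-2s\sum_j\rho_j\int_0^\infty|w_s^j|^2\,dy<0\qquad(0<s<c_*). \tag{10}$$

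At $s=0$ we have $\mu<\kappa<2\mu$, so $0<\gamma<\kappa$ in each solid. Hence $|G|<A=B$ there, and $m(0)>0$. So there is at most one zero in $[0,c_*)$, and it is positive and simple. The implicit function theorem shows that $\Gamma_0$ is open and $c$ is smooth.

In the Rayleigh case, as $s\uparrow c_s$ we have $a\to0$ and $\kappa,\gamma\to\mu$. Thus $m\to-\mu/b(c_s)<0$, and the zero exists. ∎

## 4. The boundary operator

**Lemma 2.** *There is $\Lambda_j\in\Psi^1(\mathcal E)$, with principal symbol $z_j$, that has the following property. If $\operatorname{WF}(f)\subset\mathcal E$, there is a field $u$, smooth in the interior of solid $j$, such that $Lu$ is smooth up to $\Gamma$, $u|_\Gamma\equiv f$, and $N_ju\equiv\Lambda_jf$.*

*Proof.* By a partition of unity we may work in boundary normal coordinates $(x,y)$. Write $\zeta=(\tau,\xi)$ and seek
$$u=(2\pi)^{-3}\int e^{i(t\tau+x\cdot\xi)}\,k(t,x,\zeta,y)\,\hat f(\zeta)\,d\zeta .$$
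Conjugate $L$ by the exponential and expand its coefficients in Taylor series in $y$. Give $\zeta$ and $\partial_y$ weight $1$, and give $y$ weight $-1$. The result is a formal sum $L_0+L_1+\cdots$, where $L_\nu$ has weight $2-\nu$ and $L_0$ is the operator of §3. Lemma 1 solves, successively and column by column,
$$L_0k_0=0,\quad k_0|_{y=0}=\mathrm{Id};\qquad L_0k_\nu=-\sum_{r=1}^{\nu}L_rk_{\nu-r},\quad k_\nu|_{y=0}=0 .$$

By uniqueness, $k_\nu(t,x,\zeta,y)=|\zeta|^{-\nu}k_\nu(t,x,\zeta/|\zeta|,|\zeta|y)$. Since $k_\nu$ is Schwartz in its last variable, $y^N\partial_y^rk_\nu$ is a symbol of order $-\nu-N+r$, locally in $\mathcal E$ and uniformly in $y\geq0$.

Let $k$ be an asymptotic sum of the $k_\nu$ in these classes, cut off outside a conic neighbourhood of $\operatorname{WF}(f)$. A Taylor remainder $O(y^N)$ lowers the order by $N$. So the amplitude of $Lu$ and all its $y$-derivatives have order $-\infty$ near $\operatorname{WF}(f)$, and $Lu$ is smooth up to $y=0$.

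The same bounds show that $u$ is smooth away from $\operatorname{sing\,supp}f\times\{y=0\}$, so cutting $u$ off to the chart causes only smooth errors. Finally, $u|_\Gamma\equiv f$, and the amplitude of $N_ju$ is classical with leading term $N_0k_0=z_j$. ∎

From now on we use only that $\Lambda\in\Psi^1(\mathcal E)$ has principal symbol (9). In particular, $\Lambda$ is elliptic off $\Sigma_+\cup\Sigma_-$.

## 5. Elimination

Split vectors into a part tangent to $M$ and a normal component, $f=(f_T,f_n)$, and write $\Lambda$ in blocks accordingly. By (9), the block $\Lambda_{TT}$ has an inverse $H\in\Psi^{-1}(\mathcal E)$. Put
$$S=\Lambda_{nn}-\Lambda_{nT}H\Lambda_{Tn},\qquad C=\binom{-H\Lambda_{Tn}}{1},\qquad C'=(-\Lambda_{nT}H,\ \ 1).$$
Solving the tangential equations for $f_T$ and substituting in the normal equation gives
$$\Lambda f\equiv l\iff f\equiv Cf_n+Hl_T\ \text{ and }\ Sf_n\equiv C'l. \tag{11}$$
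By (9), the principal symbols of $S$, $C$ and $C'$ are $|\xi|m(s)$, $v_s$ and $v_s^*$.

It remains to remove $D_t$ from these operators. Fix a sign and drop it from $p_\pm$ and $\Sigma_\pm$. Let $O$ be the part of $\mathcal E\cap\{\pm\tau>0\}$ that lies over $\Gamma_0$.

**Lemma 3.** *Let $Q\in\Psi^1(O)$ be scalar, with principal symbol $q$ equal to $\tau-p$ times a nowhere vanishing smooth function. Every column $K\in\Psi^k(O)$ can be written as $K^\flat+K_1Q$, and every row as $K^\flat+QK_1$. Here $K_1\in\Psi^{k-1}(O)$, and $K^\flat$ is spatial with principal symbol equal to that of $K$ at $\tau=p$.*

*Proof.* Let $e$ be the principal symbol of $K$. Taylor's formula in $\tau$ gives $e=e|_{\tau=p}+e_1q$, with $e_1$ smooth and homogeneous of degree $k-1$. Quantizing this gives the decomposition up to an error in $\Psi^{k-1}(O)$. Repeat with the error and sum asymptotically. ∎

By (a), we may divide by $S$. Dividing $D_t$ by $S$ gives $D_t=P+FS$, with $P$ spatial of principal symbol $p$. The principal symbol of $F$ is then $(\tau-p)/(|\xi|m(s))$. It vanishes nowhere on $O$ and equals $1/m'(\pm c)$ on $\Sigma$. Thus
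$$Q:=D_t-P=FS,\qquad F\text{ elliptic}.$$
Now divide by $Q$:
$$C=V+C_1Q,\qquad FC'=J+QC_2 .$$
The spatial operators $V$ and $J$ have principal symbols $v$ and $v^*/m'(\pm c)$. The normal component of $C$ is already spatial, so we take the normal component of $V$ to be $1$.

Substitute $f_n=h+C_2l$ in (11). The second equation, multiplied by $F$, becomes $Qh\equiv Jl$. Given this, the first becomes $f\equiv Vh+R_\pm l$, where
$$R_\pm l=(C_1J+CC_2)l+Hl_T$$
defines an operator of order $-1$. Each step is reversible. So, for distributions with wave front set in $O$,
$$\boxed{\ \Lambda f\equiv l\iff f\equiv Vh+R_\pm l\ \text{ for a scalar }h\text{ with }\ (D_t-P)h\equiv Jl.\ } \tag{12}$$

## 6. Proof of (b), (c) and (d)

If $\Gamma_0\neq\Gamma$, replace $P$ by $\chi P\chi$, and cut off $V$ and $J$ in the same way. Here $\chi(t,x)$ is real, supported in $\Gamma_0$, and equal to $1$ near the closed set under consideration. For uniqueness this set is the singular support of $h$. For existence it consists of the singular support of the scalar data and the projections of the rays issuing from them. Nothing changes near this set, and the principal symbol stays real, so (H) applies.

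**(b)** Let $f$ be a solution. By ellipticity, $\operatorname{WF}(f)\subset\Sigma\subset O$. By (12), $f\equiv Vh$ with $(D_t-P)h\equiv0$, and taking normal components gives $h\equiv f_n$. Restricting to $t=0$ gives $f_0\equiv V(0)h_0$, and (H) gives $h\equiv U(\cdot,0)h_0$. This proves necessity, uniqueness and (4).

Conversely, $h=U(\cdot,0)h_0$ has wave front set in $\Sigma$. By (12), $Vh$ is a solution, and its initial value is $V(0)h_0$.

**(c)** Use a microlocal partition of unity to write $l\equiv l_0+l_++l_-$, with all terms compactly supported in $(0,T)\times M$. We arrange that $\operatorname{WF}(l_0)$ misses $\Sigma_+\cup\Sigma_-$ and that $\operatorname{WF}(l_\pm)$ lies in the corresponding set $O$. The elliptic parametrix of $\Lambda$ solves the equation with right side $l_0$.

For $l_\pm$, put $g=Jl_\pm$ and $h(t)=i\int_0^tU(t,t_0)g(t_0)\,dt_0$. The map $g\mapsto h$ has the kernel of $iU$ multiplied by $\mathbf 1_{t>t_0}$. This multiplication adds to the wave front relation only diagonal points and points where both spatial covectors vanish. The latter miss $\operatorname{WF}(g)$. Hence $\operatorname{WF}(h)$ lies in $\operatorname{WF}(g)$ and on the forward rays from it [Hö, Theorems 8.2.10 and 8.2.13]. In particular it lies in $O$, so (12) applies.

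Adding the three solutions gives (5) and the statement about singularities. The sum is smooth near $\{t\leq0\}$, so a cutoff in $t$ makes it vanish there.

For uniqueness, let $f$ be the difference of two solutions. Then $\operatorname{WF}(f)\subset\Sigma_+\cup\Sigma_-$. These two sets are disjoint and closed in $\mathcal E$, so $f\equiv f_++f_-$ with $\operatorname{WF}(f_\pm)\subset\Sigma_\pm$. Each $f_\pm$ satisfies $\Lambda f_\pm\equiv0$ and is smooth for $t<0$. The uniqueness argument of (b), started at a negative time, gives $f_\pm\equiv0$.

**(d)** Insert the oscillatory integral of (H) in (4) and (5). The operator $V(t)$ multiplies the leading amplitude by $v(t,x,\varphi_x)$, which gives (6). For (7), also write $J(t_0)$ with a symbol depending on the input variable $x_0$. The leading term of that symbol is $v^*/m'(\pm c)$ at $(t_0,x_0,\xi)$. ∎

## 7. Proof of (e)

**The sign of $\varepsilon$.** At $s=c$ we have $0<a<b<1$ in each solid, so $0<B<A$. Since $G^2=AB$, it follows that
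$$|\varepsilon|=\sqrt{B/A}\in(0,1),\qquad |G|>B.$$
Moreover $\kappa/\mu=(1-a^2)/(1-ab)$ lies strictly between $1$ and $1+a$. Hence
$$\mu(1-a)<\gamma<\mu .$$
In the Rayleigh case this gives $G=\gamma>0$. In the Stoneley case we have $|G|>B>\kappa_2a_2>\mu_2a_2$. So if $G>0$, then
$$\mu_1>\gamma_1=\gamma_2+G>\mu_2(1-a_2)+\mu_2a_2=\mu_2 .$$
By symmetry, $G<0$ implies $\mu_2>\mu_1$. As $\varepsilon=G/A$, this proves the sign rule.

**The motion.** Fix the integration variables in (6) or (7). The integrand is a constant times $\alpha_0e^{i\varphi}(n+i\varepsilon\omega)$, where now $\omega=\varphi_x/|\varphi_x|$, and $\alpha_0\neq0$ by (1). Its real and imaginary parts both have the form
$$r\,(n\cos\psi-\varepsilon\,\omega\sin\psi),\qquad \psi=\varphi+\arg\alpha_0+\text{const},$$
with $r$ a constant multiple of $|\alpha_0|$. As $\psi$ varies, this is an ellipse with axis ratio $|\varepsilon|$.

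As $|\xi|\to\infty$ we have $\psi_t=\pm c|\varphi_x|+O(1)$, while $\log|\alpha_0|$, $\varepsilon$ and $\omega$ vary at rate $O(1)$. The wave travels along the ray, in the direction $e=\mp\omega$. To leading order, the velocity of the particle along $e$ is therefore
$$r\,|\psi_t|\,\varepsilon\cos\psi .$$
The particle is farthest out of solid 1 when $\cos\psi=-1$, and farthest out of solid 2 when $\cos\psi=1$. So the motion is retrograde with respect to solid 1 if $\varepsilon>0$, and with respect to solid 2 if $\varepsilon<0$. ∎

## 8. Comparison with Zhang's formulas

We refer to the July 2020 arXiv version of [Z], which works with $\tau>0$. Its boundary operators have principal symbol (9), so §§5–7 apply to them unchanged.

In the Stoneley case, $G$ and $A$ at $s=c$ are Zhang's $\zeta_1$ and $\zeta_2$. In the Rayleigh case, with $\theta=1+a^2-2ab$, we have
$$(1-ab)\,(G,A)=(\mu\theta,\ b\rho s^2),\qquad b\rho s^2\,m(s)=4\mu^2ab-(\rho s^2-2\mu)^2=:\mathcal R(s).$$
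Thus $c$ is the usual Rayleigh speed. In both cases $v/|v|$ is the unit polarization vector of [Z].

To obtain the normalization of [Z], multiply the scalar unknown by $|v|=\sqrt{1+\varepsilon^2}$, a function of $(t,x)$ alone. Then (b) and (6) are Theorems 3.1 and 4.1 there. The compatibility conditions agree, since both describe the initial values of solutions.

Part (c) and (7) give Theorems 3.2, 3.3 and 4.2. For example, for Rayleigh waves with constant coefficients,
$$\frac{i\,vv^*}{m'(c)}=\frac1{b\rho c^2\,\mathcal R'(c)}\binom{i\mu\theta\,\omega}{b\rho c^2}\big(\mu\theta\,\omega^{\mathsf T},\ \ ib\rho c^2\big),$$
which is the matrix in Theorem 3.3. Differentiating (9) gives $v^*(\partial_\tau z)v=m'(c)$ on $\Sigma_+$. So the derivative of the vanishing eigenvalue, which appears in Theorem 4.2, equals $m'(c)/|v|^2$.

Apart from constant factors (powers of $2\pi$, and a factor $i$ in Theorem 4.2), our statement differs from the printed one in three places.

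1. The phase and the amplitude depend on $t$ and $t_0$ separately. They reduce to functions of $t-t_0$ when the coefficients are independent of time.
2. In (7), the row $v^*/m'$ is evaluated at the source point, as the order of the operators requires.
3. Exchanging the two solids reverses the sense of rotation, so a Stoneley wave is retrograde with respect to exactly one of them. Part (e) says which.

Finally, the appendices of [Z] explain how to compute the zeroth-order coefficient of the transport equation. Here it can be read off from §5. Since $\Lambda C=nS$, we have $\Lambda V=K(D_t-P)$ for a column $K$ with principal symbol $k=zv/(\tau-p)$. Compare the terms of degree zero on $\Sigma$, where $v^*z=0$ and $v^*k=m'(\pm c)$. This gives
$$m'(\pm c)\,p_0=v^*\big(i\,\partial_\zeta z\cdot\partial_{t,x}v+i\,\partial_\zeta k\cdot\partial_{t,x}p-z_0v\big)\big|_\Sigma .$$
Here $z_0$ is the term of degree zero in the symbol of $\Lambda$, which is determined by $k_0$ and $k_1$ in Lemma 2.

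## References

[BL] D. M. Barnett, J. Lothe, Free surface (Rayleigh) waves in anisotropic elastic half-spaces: the surface impedance method, *Proc. R. Soc. Lond. A* 402 (1985), 135–152.

[BLGM] D. M. Barnett, J. Lothe, S. D. Gavazza, M. J. P. Musgrave, Considerations of the existence of interfacial (Stoneley) waves in bonded anisotropic elastic half-spaces, *Proc. R. Soc. Lond. A* 402 (1985), 153–166.

[CB] P. Chadwick, P. Borejko, Existence and uniqueness of Stoneley waves, *Geophys. J. Int.* 118 (1994), 279–284.

[CP] F. Cardoso, G. Popov, Rayleigh quasimodes in linear elasticity, *Comm. Partial Differential Equations* 17 (1992), 1327–1367.

[D] N. Dencker, On the propagation of polarization sets for systems of real principal type, *J. Funct. Anal.* 46 (1982), 351–372.

[ES] N. Eptaminitakis, P. Stefanov, The solid-fluid transmission problem, arXiv:2111.03218.

[Ha1] S. Hansen, Rayleigh-type surface quasimodes in general linear elasticity, arXiv:1008.2930.

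[Ha2] S. Hansen, Subsonic free surface waves in linear elasticity, arXiv:1302.4860.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators* I and III, Springer, 1983 and 1985.

[MF] A. Mielke, Y. B. Fu, Uniqueness of the surface-wave speed: a proof that is independent of the Stroh formalism, *Math. Mech. Solids* 9 (2004), 5–15.

[S] P. Stefanov, Lower bounds of the number of the Rayleigh resonances for arbitrary body, *Indiana Univ. Math. J.* 49 (2000), 405–426.

[SUV] P. Stefanov, G. Uhlmann, A. Vasy, The transmission problem in linear isotropic elasticity, arXiv:1904.03842.

[T1] M. E. Taylor, Rayleigh waves in linear elasticity as a propagation of singularities phenomenon, in *Partial Differential Equations and Geometry*, Dekker, 1979, 273–291.

[T2] M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.

[T3] M. E. Taylor, *Partial Differential Equations* II, Springer, 1996.

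[Y] K. Yamamoto, Elastic waves in two solids as propagation of singularities phenomenon, *Nagoya Math. J.* 116 (1989), 25–42.

[Z] Y. Zhang, Rayleigh and Stoneley waves in linear elasticity, *Asymptot. Anal.* 130 (2022), 439–475; arXiv:2007.14563.
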